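# A short proof of the Bouchard–Touzi–Zeghal duality theorem for nonsmooth utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard, Touzi and Zeghal proved existence and duality for maximizing a nonsmooth utility on the real line, with a bounded liability, in a locally bounded semimartingale market. We prove their theorem in full in about two pages. One pointwise inequality bounds priced wealth by the gap in Fenchel's inequality. It makes every maximizing sequence uniformly integrable under the dual optimizer, and the primal conclusions then follow from a single passage to the limit.

## 1. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfy the usual conditions, and let $S$ be a locally bounded $\mathbb R^d$-valued semimartingale. Write $\mathcal M^a(S)$ and $\mathcal M^e(S)$ for its absolutely continuous and its equivalent local martingale measures.

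Let $\mathcal X_b(x)$ be the set of terminal wealths $x+(\theta\cdot S)_T$, where $\theta\in L(S)$ and $\theta\cdot S$ is bounded below by a constant. Let $\mathcal X_+(x)$ be the set of its nonnegative elements, and put
$$\tilde{\mathbf Y}_+=\{(y,Y)\in\mathbb R_+\times L^0_+:\ EY=y,\ \ E[XY]\le xy\ \text{ for all }x\ge0,\ X\in\mathcal X_+(x)\}.$$

Let $U:\mathbb R\to\mathbb R$ be concave, nondecreasing and nonconstant, with $U(0)>0$. Its conjugate is
$$\tilde U(y)=\sup_{z\in\mathbb R}\,(U(z)-yz)\ \ge\ U(0).$$
Assume that $\tilde U$ is finite on $(0,\infty)$ and satisfies the asymptotic elasticity conditions
$$\limsup_{y\to0}\ \sup_{q\in\partial\tilde U(y)}\frac{y|q|}{\tilde U(y)}<\infty,\qquad \limsup_{y\to\infty}\ \sup_{q\in\partial\tilde U(y)}\frac{y|q|}{\tilde U(y)}<\infty.\tag{AE}$$

Fix $B\in L^\infty$. Let $\mathcal X_U(x)$ be the set of random variables $X$ such that $U(X_n-B)\to U(X-B)$ in $L^1$ for some sequence $X_n\in\mathcal X_b(x)$. Define
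$$V(x)=\sup_{X\in\mathcal X_U(x)}EU(X-B),\qquad W(x)=\inf_{(y,Y)\in\tilde{\mathbf Y}_+}E[\tilde U(Y)+xy-YB].$$

Let $L=\inf\{z:U(z)=U(\infty)\}\in(-\infty,\infty]$, so that $\tilde U(0)=U(L)$. As in [5, (5.8) and the proof of Proposition 3.1], wealth may equal $+\infty$, we set $0\cdot\infty=0$, and $\partial\tilde U(0)=\{-\infty\}$ when $L=\infty$.

**Theorem 1** ([5, Theorem 3.1]). *Suppose that $W$ is finite at some point. Then for every $x\in\mathbb R$:*

*(i) $W(x)$ is attained by some $(y_*,Y_*)\in\tilde{\mathbf Y}_+$. If $y_*>0$, then $Q_*=(Y_*/y_*)\cdot P\in\mathcal M^a(S)$.*

*(ii) $V(x)$ is attained by some $X_*\in\mathcal X_U(x)$.*

*(iii) These solutions satisfy $X_*\in B-\partial\tilde U(Y_*)$ a.s. and $E[X_*Y_*]=xy_*$, and $V(x)=W(x)$.*

*(iv) If $Y_*>0$ a.s., then $X_*=x+(\theta\cdot S)_T$ for some $\theta\in L(S)$ such that $\theta\cdot S$ is a uniformly integrable martingale under $Q_*\in\mathcal M^e(S)$.*

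The paper [5] also assumes that $S$ is positive and that $\mathcal M^e(S)\neq\varnothing$. We need neither assumption. Section 6 shows that the value $+\infty$ cannot be excluded. It also proves the theorem when the lower bound in $\mathcal X_b(x)$ is imposed only at time $T$.

## 2. Earlier proofs, and what is new

For smooth, strictly concave $U$, the theorem is due to Schachermayer [11] when $B=0$ and to Owen [8] with a liability. The proof in [5] uses two nested approximations. It truncates the domain of $U$, and it solves each truncated problem by smoothing the conjugate with a quadratic inf-convolution. Westray and Zheng [13] removed the inf-convolution.

The simplest arguments I know for the various parts are these.

* **Dual existence and $V=W$.** Bellini and Frittelli [2] use convex duality on $L^\infty$. Owen and Žitković [9, Lemma 2.2 and Proposition 2.5] give a short version for smooth, strictly concave $U$. They then define the optimal wealth through $\tilde U'(Y_*)$, which need not exist here.

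* **The primal optimizer for nonsmooth $U$.** Biagini and Černý [3, Theorem 4.10] treat $B=0$, and add random endowments in [4]. Their Orlicz-space setting allows more general prices and utilities. The argument in [3] first bounds a maximizing sequence and extracts an a.s. limit of convex combinations. It proves optimality of the limit by Fatou arguments. It then proves uniform integrability of the utilities by a contradiction argument with disjoint sets, and from this deduces convergence of the wealths.

* **Primal existence alone.** Rásonyi [10] derives it from a compactness theorem in Orlicz spaces. His results for the class $\mathcal X_U$ need a growth condition that excludes exponential utility.

**The new step** is the inequality
$$y|z|\le C\,\tilde U(y)+2\,[\tilde U(y)+yz-U(z)],$$
applied at the dual optimizer before any limit is extracted. Along a maximizing sequence the bracket tends to zero in $L^1$, so uniform integrability is available from the start. One limit then gives membership in $\mathcal X_U(x)$, optimality, the subgradient relation, the budget equality and the convergence needed for (iv). The separate boundedness, Fatou and disjoint-set arguments disappear. We use no approximation of $U$, no half-line theory, no Orlicz space and no superhedging theorem.

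Several ideas are borrowed. Part (a) of Theorem 3 below is a streamlined, derivative-free form of the argument of [2, 9]; in particular, the test for countable additivity comes from [9]. The case of the inequality in which the bracket vanishes is classical ([11], [5, Lemma 2.3(ii)]). Fenchel's inequality at multiples of a dual variable, and approximation by elementary strategies, both appear in [3].

**Results used without proof.** Besides basic measure theory and the Hahn–Banach theorem, we use three general facts. None of them concerns utility or optimization.

**(F1)** (Dunford–Pettis and Mazur.) If $(\xi_n)$ is uniformly integrable, then some sequence $\xi_n'\in\operatorname{conv}(\xi_n,\xi_{n+1},\dots)$ converges in $L^1$.

**(F2)** (Ansel–Stricker [1]; see [12] for the change of measure.) If $Q\in\mathcal M^a(S)$, $\theta\in L(S)$ and $\theta\cdot S$ is bounded below by a constant, then $\theta\cdot S$ is a $Q$-supermartingale.

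**(F3)** (Yor [14]; see [6] for vector-valued $S$.) If $Q\in\mathcal M^e(S)$, then
$$\{(\theta\cdot S)_T:\ \theta\in L(S),\ \theta\cdot S\text{ is a uniformly integrable }Q\text{-martingale}\}$$
is closed in $L^1(Q)$.

Fact (F3) enters only in the last line of (iv), at the point where [5] refers to [11].

## 3. The inequality

For $z\in\mathbb R$ and $y\ge0$ with $\tilde U(y)<\infty$, define the *Fenchel gap*
$$G(y,z)=\tilde U(y)+yz-U(z)\ \ge\ 0.$$

**Lemma 2.** *There is a constant $C$ such that, for all such $y$ and $z$,*
$$y|z|\le C\,\tilde U(y)+2\,G(y,z).\tag{1}$$

*Proof.* The ratio $y|q|/\tilde U(y)$, $q\in\partial\tilde U(y)$, is bounded near $0$ and $\infty$ by (AE). It is bounded in between because $\tilde U$ is locally Lipschitz on $(0,\infty)$ and $\tilde U\ge U(0)>0$. Let $c$ be a bound. Then $t\mapsto\log\tilde U(e^t)$ is $c$-Lipschitz, so
$$\tilde U(\lambda y)\le 2^c\,\tilde U(y)\qquad(\tfrac12\le\lambda\le2,\ y\ge0).$$
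Take $\lambda=\frac12$ if $z\ge0$ and $\lambda=\frac32$ if $z<0$. Since $U(z)\le\tilde U(\lambda y)+\lambda yz$,
$$\tfrac12\,y|z|=yz-\lambda yz\le\tilde U(\lambda y)+yz-U(z)\le2^c\,\tilde U(y)+G(y,z).\qquad\square$$

## 4. Duality for a cone

Let $K\ni0$ be a convex cone of real random variables, each bounded below by some constant. Let $w\in L^\infty$, and put
$$K^\circ=\{Y\in L^1_+:E[Yk]\le0\text{ for all }k\in K\},$$
$$v=\sup_{k\in K}EU(w+k),\qquad J(Y)=E[\tilde U(Y)+Yw].$$

Let $k\in K$, and let $Y\in K^\circ$ satisfy $J(Y)<\infty$. Then $Yk$ is integrable. So is $U(w+k)$, which lies between a constant and $\tilde U(Y)+Y(w+k)$. By the definition of $G$,
$$J(Y)-EU(w+k)=E\,G(Y,w+k)+E[-Yk].\tag{2}$$
Both terms on the right are nonnegative. In particular, $v\le J$ on $K^\circ$.

**Theorem 3.** *Suppose that $E\tilde U(Y_0)<\infty$ for some $Y_0\in K^\circ$.*

*(a) There is $Y\in K^\circ$ with $J(Y)=v$.*

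*(b) For every such $Y$, there are $k_n\in K$ and a random variable $f$, finite on $\{Y>0\}$ and equal to $L$ on $\{Y=0\}$, such that $f_n=w+k_n$ satisfies*
$$Yf_n\to Yf\quad\text{and}\quad U(f_n)\to U(f),\qquad\text{a.s. and in }L^1.$$
*Moreover, $U(f)=\tilde U(Y)+Yf$ a.s. and $E[Yf]=E[Yw]$.*

*Proof of (a).* The function $\varphi(h)=\sup_{k\in K}EU(w+k+h)$ is concave on $L^\infty$. It is finite, because
$$EU(w+h)\le\varphi(h)\le E[\tilde U(Y_0)+Y_0(w+h)].$$
By Hahn–Banach it has a supergradient at $0$. That is, there is a linear functional $\mu$ on $L^\infty$ with
$$EU(w+k+h)\le v+\mu(h)\qquad(k\in K,\ h\in L^\infty).\tag{3}$$
We test (3) in three ways.

First, let $g\in L^\infty$ satisfy $g\le k$ for some $k\in K$. Applying (3) to $nk$ and $h=-ng$ gives $n\mu(g)\le v-EU(w)$ for all $n$, so $\mu(g)\le0$. The case $k=0$ shows that $\mu$ is positive, and hence norm continuous.

Second, let $A_j\downarrow\varnothing$. Applying (3) to $k=0$ and $h=-n\mathbf 1_{A_j}$, and letting $j\to\infty$, gives
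$$n\lim_j\mu(\mathbf 1_{A_j})\le v-EU(w)\qquad\text{for all }n.$$
So $\mu(\mathbf 1_{A_j})\to0$. By Radon–Nikodym, $\mu(h)=E[Yh]$ for some $Y\in L^1_+$. The first test with $g=k\wedge m$, $m\to\infty$, now shows that $Y\in K^\circ$.

Third, enumerate the rationals as $q_1=0,q_2,\dots$. Let $g_n(\omega)$ be the first of $q_1,\dots,q_n$ that maximizes $U(q)-qY(\omega)$ among these $n$ numbers. Applying (3) to $k=0$ and $h=g_n-w$ gives
$$E\Big[\max_{i\le n}\,(U(q_i)-q_iY)\Big]+E[Yw]\le v.$$
The maximum increases from $U(0)$ to $\tilde U(Y)$. By monotone convergence $J(Y)\le v$, and so $J(Y)=v$.

*Proof of (b).* Call $f_n=w+k_n$, with $k_n\in K$, a *maximizing sequence* if $EU(f_n)\to v$. Since $J(Y)=v$, identity (2) shows that every maximizing sequence satisfies
$$G(Y,f_n)\to0\ \text{ in }L^1,\qquad E[Yk_n]\to0.\tag{4}$$

Take any maximizing sequence. By (1),
$$|Yf_n|\le C\,\tilde U(Y)+2\,G(Y,f_n).$$
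The right side converges in $L^1$, so $(Yf_n)$ is uniformly integrable. By (F1), after passing to convex combinations, $Yf_n$ converges in $L^1$. The new sequence is still maximizing, because $K$ is convex and $U$ is concave, so (4) still holds. After passing to a subsequence, $Yf_n$ and $G(Y,f_n)$ also converge a.s.

Set $f=\lim f_n$ on $\{Y>0\}$ and $f=L$ on $\{Y=0\}$. Then $Yf_n\to Yf$ a.s. and in $L^1$, and (4) gives $E[Yf]=E[Yw]$. Finally,
$$U(f_n)=\tilde U(Y)+Yf_n-G(Y,f_n)\ \longrightarrow\ \tilde U(Y)+Yf\qquad\text{a.s. and in }L^1.$$
This limit equals $U(f)$. On $\{Y>0\}$ this holds by continuity of $U$, and on $\{Y=0\}$ it holds because $\tilde U(0)=U(L)$. $\square$

## 5. Proof of Theorem 1

Put $w=x-B$. By adding constants to wealths, we see that $(y,Y)\in\tilde{\mathbf Y}_+$ if and only if $Y\in\mathcal X_b(0)^\circ$ and $y=EY$. Hence $W(x)$ is the infimum of $J$ over $\mathcal X_b(0)^\circ$. The hypothesis on $W$ provides $Y_0\in\mathcal X_b(0)^\circ$ with $E\tilde U(Y_0)<\infty$.

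By (2), $EU(X-B)\le W(x)$ for all $X\in\mathcal X_b(x)$. Taking $L^1$ limits gives $V(x)\le W(x)$.

Choose stopping times $\tau_m\uparrow\infty$ such that each $S^{\tau_m}-S_0$ is bounded. Let $K\subset\mathcal X_b(0)$ be the linear span of the elementary gains
$$\mathbf 1_A\,(S^i_{t\wedge\tau_m}-S^i_{s\wedge\tau_m}),\qquad 0\le s\le t\le T,\quad A\in\mathcal F_s,\quad 1\le i\le d,\quad m\ge1.$$
A nonzero $Y\in K^\circ$ annihilates all these gains. Thus every $S^{\tau_m}-S_0$ is a martingale under $Q=(Y/EY)\cdot P$, and $Q\in\mathcal M^a(S)$. By (F2), $Y\in\mathcal X_b(0)^\circ$. Therefore $K^\circ=\mathcal X_b(0)^\circ$.

Apply Theorem 3 to $K$, and set
$$Y_*=Y,\qquad y_*=EY,\qquad X_*=f+B.$$

**(i)** By Theorem 3(a), $Y_*$ minimizes $J$ over $K^\circ=\mathcal X_b(0)^\circ$. We have just seen that $Q_*\in\mathcal M^a(S)$ if $y_*>0$.

**(ii)** We have $x+k_n\in\mathcal X_b(x)$ and $U(x+k_n-B)\to U(X_*-B)$ in $L^1$. So $X_*\in\mathcal X_U(x)$. Also
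$$EU(X_*-B)=E[\tilde U(Y_*)+Y_*f]=J(Y_*)=W(x)\ge V(x).$$
Hence $X_*$ is optimal and $V(x)=W(x)$.

**(iii)** The equality $E[Y_*f]=E[Y_*w]$ says that $E[X_*Y_*]=xy_*$. Where $f$ is finite, we have for all $y$
$$\tilde U(y)\ge U(f)-yf=\tilde U(Y_*)-f\,(y-Y_*),$$
so $B-X_*=-f\in\partial\tilde U(Y_*)$. Where $f=\infty$, we have $Y_*=0$ and $L=\infty$, so again $-f\in\partial\tilde U(Y_*)$.

**(iv)** If $Y_*>0$ a.s., then $Q_*\in\mathcal M^e(S)$. Each $k_n$ is the terminal value of an elementary integral of $S$ that is a bounded $Q_*$-martingale. The convergence $Y_*f_n\to Y_*f$ in $L^1(P)$ says that $k_n\to X_*-x$ in $L^1(Q_*)$. Now (F3) gives the required $\theta$. $\blacksquare$

## 6. Complements

The proof above does not depend on this section.

**What the proof also gives.** An optimal $X_*$ exists for every dual minimizer. Its approximating sequence can be taken to consist of elementary strategies with bounded wealth. Condition (AE) is needed only to make $\tilde U(\frac12Y_*)$ and $\tilde U(\frac32Y_*)$ integrable.

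**Positivity of $Y_*$** ([5, Proposition 3.1]). Suppose that $L=\infty$, and let $\bar Y\in K^\circ$ satisfy $E\tilde U(\bar Y)<\infty$. By (2) and (1), $E[\bar Y|f_n|]$ is bounded. On $\{Y_*=0\}$ we have $U(f_n)\to U(\infty)$, and so $f_n\to\infty$. By Fatou's lemma, $\bar Y=0$ a.s. on $\{Y_*=0\}$. In particular, if $\bar Y>0$ a.s., then $Y_*>0$ a.s.

**The value $+\infty$ is unavoidable.** Our $X_*$ is infinite only on $\{Y_*=0\}$, and only when $L=\infty$. In that situation no real number satisfies the inclusion in (iii).

The situation does occur; compare [9, Theorem 1.9]. Take $U(z)=2-e^{-z}$ and $A\in\mathcal F_0$ with $0<P(A)<1$. Let $S$ be constant on $A^c$. On $A$, let the market be complete, with a martingale measure of infinite relative entropy. Then $\mathbf 1_{A^c}$ is dual feasible with finite value, while every dual feasible $Y$ with finite value vanishes on $A$.

**A lower bound at time $T$ only.** As printed, the definitions of $\mathcal X_b(x)$ and $\mathcal X_+(x)$ in [5] bound only the terminal wealth. The usual bound on the whole process appears to be intended, since [5] uses that all martingale densities are dual feasible. Theorem 1 holds under the printed definitions as well.

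To see this, let $K'\supset K$ be the cone of all $(\theta\cdot S)_T$, $\theta\in L(S)$, that are bounded below. The dual set now corresponds to $(K')^\circ\subset K^\circ$. Theorem 3 applied to $K'$ gives (i)–(iii) exactly as in Section 5. If $P(Y_*=0)>0$, then (iv) is vacuous.

Suppose instead that $Y_*>0$ a.s. Let $(\theta\cdot S)_T\ge-c$, fix $t$, and put $A=\{(\theta\cdot S)_t<-c\}$. The terminal gain of $\theta\mathbf 1_A\mathbf 1_{(t,T]}$ is nonnegative, and it is strictly positive on $A$. Since $Y_*\in(K')^\circ$, we get $P(A)=0$. By right-continuity, $\theta\cdot S\ge-c$. So the two sets of definitions coincide, and Section 5 gives all of (i)–(iv).

**The use of (F3).** The case we need reduces quickly to the closedness of stochastic integrals in $\mathcal H^1$ [7, Chapter IV]. Work under $Q_*$, and let $M^n$ and $M$ be the martingales with terminal values $k_n$ and $X_*-x$. Along a subsequence, $Z=\sum_n|M^n_T-M_T|$ is integrable. Then $|M^n_t-M_t|\le E_{Q_*}[Z\mid\mathcal F_t]$, and this last martingale is locally in $\mathcal H^1$. By Doob's inequality, $\sup_t|M^n_t-M_t|\to0$ in probability. Dominated convergence gives $M^n\to M$ locally in $\mathcal H^1$. So $M$ is locally, and hence globally, an integral of $S$.
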